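\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\COST}{\mathscr{C}}
\newcommand{\EN}{\mathcal{E}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Adv}{\mathsf{Advance}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Tight Smoothed Bounds for the Successive~Shortest~Path~Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Successive Shortest Path (SSP) algorithm for minimum-cost flows takes exponential time in the worst case, but polynomial expected time once the edge costs are perturbed. For $n$ nodes, $m$ edges, and cost densities bounded by~$\phi$, Brunsch, Cornelissen, Manthey, R\"oglin, and R\"osner proved a bound of $O(mn\phi)$ on the number of augmentations and of $O(mn\phi(m+n\log n))$ on the running time. Their lower bound matches the number of augmentations only for $\Omega(n)\le\phi\le 2^n$.

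We reduce the smoothed running time to $O(mn\phi\log n)$. We also show that $\Omega(mn\phi)$ augmentations are needed for all $1\le\phi\le(1+2m/n)^n$, in particular for independent uniform costs. Up to the constant in the exponent, no larger range is possible. Thus the smoothed number of augmentations is determined for all parameters, and the running time is optimal up to a factor of $O(\log n)$. As a by-product, the worst-case number of augmentations on simple $n$-node networks with generic costs is $2^{\Theta(n\log n)}$.
\end{abstract}

\section{Introduction}

The Successive Shortest Path (SSP) algorithm is among the oldest methods for computing minimum-cost flows; see~\cite{AMO} for its history. It raises the flow value step by step and so finds a cheapest flow of \emph{every} value. This sets it apart from the recent almost-linear time algorithms~\cite{CKL}, which compute one optimal flow for polynomially bounded integer data. Zadeh~\cite{Zad73} gave networks with $n$ nodes on which the SSP algorithm needs $2^{\Theta(n)}$ augmentations, and Disser and Skutella~\cite{DS} showed that its run can encode the solution of any problem in NP.

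Smoothed analysis, due to Spielman and Teng~\cite{ST}, asks whether such examples survive random noise. Brunsch, Cornelissen, Manthey, R\"oglin, and R\"osner~\cite{BCMRR} studied the SSP algorithm in the following model, which goes back to Beier and V\"ocking~\cite{BV}. An adversary picks a network with $n$ nodes and $m$ edges, real capacities and balances, and for each edge a probability density $[0,1]\to[0,\phi]$. The edge costs are drawn independently from these densities. Here $\phi\ge1$ is the \emph{smoothing parameter}, and $\phi=1$ forces uniform costs. A \emph{smoothed} bound is a bound on the expectation that holds for all choices of the adversary.

The main theorem of~\cite{BCMRR} gives smoothed bounds of $O(mn\phi)$ augmentations and $O(mn\phi(m+n\log n))$ time. The same paper proves a lower bound of $\Omega(m\phi\min\{n,\phi\})$ augmentations for $\phi\le2^n$, which Cornelissen and Manthey~\cite{CM} carried over to the network simplex algorithm. We know of no later improvement of these bounds. They leave a gap of a factor $n$ for constant $\phi$, they do not say whether the growth in $\phi$ continues beyond $2^{\Theta(n)}$, and they charge a full shortest path computation to every augmentation.

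Our first result replaces the factor $m+n\log n$ by $\log n$.

\begin{theorem}\label{thm:upper}
The SSP algorithm can be implemented, without knowledge of $\phi$, so that its smoothed running time is $O(mn\phi\log n)$.
\end{theorem}

The implementation performs exactly the augmentations of the textbook algorithm. It reports the length and the amount of each of them, as well as the final flow. Each augmenting path is produced in compressed form and can be listed in time proportional to its number of arcs. As in~\cite{BCMRR}, arithmetic on real numbers has unit cost.

Our second result closes the gap in the number of augmentations.

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $n\le m\le n^2$, and $1\le\phi\le(1+2m/n)^n$. There is an instance with $O(n)$ nodes, $O(m)$ edges, and smoothing parameter $\phi$ on which the SSP algorithm performs $\Omega(mn\phi)$ augmentations in expectation. For $\phi\ge5$ the bound holds with probability~$1$. For $\phi<5$ it holds with probability $1-e^{-\Omega(n)}$, and all costs are uniform on $[0,1]$.
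\end{theorem}

Beyond this range of $\phi$, the algorithm runs out of paths. Let $S(n,m,\phi)$ be the smoothed number of augmentations on instances with at most $n$ nodes and at most $m$ edges, and let
\[
 B(n,m,\phi)=mn\cdot\min\bigl\{\phi,\,(1+2m/n)^n\bigr\}.
\]

\begin{corollary}\label{cor:all}
There is a constant $C$ such that, for all $2\le n\le m\le n^2$ and all $\phi\ge1$,
\[
 S(n,m,\phi)\le 2B(n,m,\phi)\qquad\text{and}\qquad S(Cn,Cm,\phi)\ge B(n,m,\phi)/C .
\]
\end{corollary}

In the range of Theorem~\ref{thm:lower}, Theorem~\ref{thm:upper} is therefore optimal up to the factor $\log n$. If every augmenting path has to be listed, then the smoothed running time is exactly $\Theta(mn^2\phi)$; for the lower bound, put a path of $n$ edges in front of the source. Taking $m=n^2$ and the largest $\phi$ gives simple networks with $O(n)$ nodes and $2^{\Omega(n\log n)}$ augmentations. We are not aware of an earlier superexponential bound for simple networks.

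We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:simplex} states what the bounds mean for the shadow vertex method.

\subsection{The Minimum-Cost Flow Problem}

An instance consists of a simple directed graph without antiparallel edges, capacities $u_e\ge0$, costs $c_e\in[0,1]$, and balances $b(v)$ that sum to zero. We seek values $0\le f_e\le u_e$ such that each node $v$ has net outflow $b(v)$ and the cost $c(f)=\sum_e c_ef_e$ is minimum. We ignore isolated nodes, so $n\le2m$.

\subsection{The SSP Algorithm}

Add a source $s$ with an edge $(s,v)$ of capacity $b(v)$ whenever $b(v)>0$, and a sink $t$ with an edge $(v,t)$ of capacity $-b(v)$ whenever $b(v)<0$. These \emph{auxiliary} edges have cost $0$ and are not perturbed. The other edges are \emph{original}. Starting from the zero flow, the SSP algorithm repeatedly sends as much flow as possible along a shortest $s$-$t$ path in the residual network, until no such path is left. The instance is feasible if and only if the auxiliary edges end up saturated, and then the final flow is optimal.

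\section{Terminology and Notation}

We consider networks with \emph{terminals} $s,t$ and bounds $l_e\le f_e\le u_e$, where $l_e=0$ unless stated otherwise. A \emph{flow} obeys the bounds and is conserved at all other nodes. Its value $|f|$ is the net outflow of $s$. An edge $e=(v,w)$ has two \emph{arcs}: the arc $(v,w)$ has cost $c_e$ and residual capacity $u_e-f_e$, and the arc $(w,v)$ has cost $-c_e$ and residual capacity $f_e-l_e$. An arc is \emph{residual} if its residual capacity is positive. Paths and cycles consist of arcs and repeat no node or edge. Their \emph{length} is the sum of their arc costs.

A flow is \emph{optimal at price $\lambda$} if it maximizes $\lambda|f|-c(f)$. A \emph{potential} $\pi$ assigns a real number to each node. The \emph{reduced cost} of an arc or edge $a=(v,w)$ is $c_a+\pi_v-\pi_w$, and $a$ is \emph{tight} if this is zero. A potential is \emph{optimal at price $\lambda$} if it minimizes the \emph{energy}
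\[
 \EN(\pi)=\sum_{e=(v,w)}\ \max_{l_e\le x\le u_e}x\cdot(\pi_w-\pi_v-c_e)
\]
subject to $\pi_t-\pi_s=\lambda$. For $l_e=0$ the summand is $u_e(\pi_w-\pi_v-c_e)^+$, where $z^+=\max\{z,0\}$. The \emph{cost function} $\COST$ maps $x$ to the minimum cost of a flow of value $x$. Finally, $f^\lambda$ is the flow of the SSP algorithm after all augmentations of length at most $\lambda$. We use two standard facts~\cite[Chapter~9]{AMO}.

\begin{itemize}
\item[(F1)] Optimal flows and potentials exist at every price. A flow $f$ and a potential $\pi$ with $\pi_t-\pi_s=\lambda$ are both optimal at price $\lambda$ if and only if all residual arcs of $f$ have non-negative reduced cost.
\item[(F2)] Every flow of the SSP algorithm, also in the middle of an augmentation, is cheapest for its value. The function $\COST$ is convex and piecewise linear, and the lengths of the augmenting paths are its slopes to the right of $0$. Hence the flow between two consecutive augmentations of lengths $\ell\le\ell'$ is optimal at every price in $[\ell,\ell']$. (Take $\ell=0$ for the first flow and $\ell'=\infty$ for the last.)
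\end{itemize}

\section{Outline of Our Approach}

For the upper bound we treat the price as time. There are optimal potentials that move with speed at most~$1$, so during a time window of length $\delta$ only edges of reduced cost at most $\delta$ matter. The tight edges form a forest, and in expectation only $O(m\phi\delta)$ further edges matter. Removing leaves and merging edges in series shrinks such a graph to size $O(m\phi\delta)$. We bisect the windows recursively and shrink the graph in every call. Each level of the recursion then costs $O(mn\phi)$, and only $O(\log n)$ levels contribute significantly.

This style of recursion is known from Eppstein's offline algorithm for dynamic minimum spanning trees~\cite{Epp}. Fixing edges of large reduced cost goes back to Tardos~\cite{Tar}. Lemmas~\ref{lem:speed} and~\ref{lem:critical} are dual counterparts of the monotonicity and reconstruction arguments in~\cite{BCMRR}.

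For the lower bound we fill and empty a bipartite graph many times. The bipartite graph and the idea of repeated doubling are taken from~\cite{BCMRR}, the latter originating in~\cite{Zad73}. The last step of the construction in~\cite{BCMRR} uses four long paths, whose random lengths drift apart unless $\phi$ is large. We use one path on each side, so that competing augmenting paths share the accumulated noise. The resulting ladder resembles Zadeh's bad example for the Edmonds--Karp algorithm~\cite{Zad72}. This settles all $\phi\le2^{O(n)}$.

For larger $\phi$, a constant number of new nodes must multiply the number of augmentations by $(m/n)^{\Omega(1)}$, not just by $2$. This would be easy with many parallel edges. We simulate them by relay nodes that are shared among many levels of the construction. The optimal potentials assign a free relay to each level that needs one.

\section{Proof of the Upper Bound}\label{sec:upper}

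We first modify the auxiliary edges. Every node with $b(v)\le0$ gets an auxiliary edge $(v,t)$ of cost $0$ with bounds $-1\le f_{(v,t)}\le-b(v)$. The only new residual arcs leave $t$. They lie on no $s$-$t$ path, so the run of the algorithm is unchanged. The zero flow is still optimal at price~$0$, so (F2) still holds. Call this network $G$.

A \emph{window} is an interval $W=(\lambda,\lambda+\delta]$ obtained from $(0,n]$ by repeated bisection. The auxiliary edges form two disjoint stars. Hence every cycle, every $s$-$t$ path, and the symmetric difference of any two distinct $s$-$t$ paths contains an original edge. Since the costs of these edges are independent and have densities, the following holds with probability~$1$, and we assume it from now on.

\begin{property}\label{prop:generic}
No cycle has length $0$, distinct $s$-$t$ paths have distinct lengths, and the length of no $s$-$t$ path is an endpoint of a window.
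\end{property}

No path can be used twice in a row. So the lengths of the augmenting paths increase strictly, and they lie in $(0,n]$.

For $\lambda\ge0$ define
\begin{equation}\label{eq:pi}
 \pi^\lambda_v=\min\{d(s,v),\ \lambda+d(t,v)\},
\end{equation}
where $d$ is the distance in the residual network of $f^\lambda$. Initially every non-terminal node has a residual arc of cost $0$ from a terminal, so $\pi^0=0$. An augmentation destroys only arcs of its path, and afterwards all nodes of that path are reachable from $t$. Thus $\pi^\lambda$ is always finite.

\begin{lemma}\label{lem:speed}
Among the potentials with $\pi_s=0$ that are optimal at price $\lambda$, the potential $\pi^\lambda$ is the pointwise largest. For $0\le\lambda\le\nu$ and every node $v$ we have $0\le\pi^\nu_v-\pi^\lambda_v\le\nu-\lambda$.
\end{lemma}

\begin{proof}
Evaluate~\eqref{eq:pi} for any flow of the run that is optimal at price $\lambda$. By (F1), its residual network has no negative cycle, $d(s,t)\ge\lambda$, and $d(t,s)\ge-\lambda$. So the result has $\pi_s=0$ and $\pi_t=\lambda$. By the triangle inequality, all residual arcs have non-negative reduced cost, so the result is optimal. By (F1) again, every optimal $\pi'$ with $\pi'_s=0$ satisfies $\pi'_v\le d(s,v)$ and $\pi'_v\le\lambda+d(t,v)$. This proves the first claim and shows that the choice of the flow is irrelevant.

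By (F2) we can therefore use one fixed flow on the closed interval between two consecutive path lengths. There, \eqref{eq:pi} is continuous in $\lambda$ with slopes $0$ and $1$. The second claim follows.
\end{proof}

In particular $0\le\pi^\lambda_v\le\lambda$. So auxiliary arcs $(s,v)$ and $(v,t)$ have reduced cost at most $0$, and they are tight whenever they are residual.

\begin{definition}
An original edge is \emph{critical} for $W=(\lambda,\lambda+\delta]$ if its reduced cost under $\pi^\lambda$ has absolute value in $(0,\delta]$. Let $\kappa_W$ be the number of critical edges.
\end{definition}

\begin{lemma}\label{lem:critical}
For every window $W$ of length $\delta$ and every $j\ge1$, we have $\Ex{\binom{\kappa_W}{j}}\le(2m\phi\delta)^j/j!$.
\end{lemma}

\begin{proof}
Fix a set $F$ of $j$ original edges, a sign for each of them, and all costs outside $F$. It suffices to bound by $(\phi\delta)^j$ the probability that all edges of $F$ are critical with reduced costs of these signs. We consider only potentials with $\pi_s=0$ and $\pi_t=\lambda$.

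Obtain $\EN'$ from $\EN$ by replacing the summand of each $e=(v,w)\in F$ by $0$ if its sign is positive, and by $u_e(\pi_w-\pi_v)$ if it is negative. The convex function $\EN'$ does not depend on the costs in $F$. If the event occurs, then $\EN-\EN'$ is constant near $\pi^\lambda$, so $\pi^\lambda$ minimizes $\EN'$. It is even the largest minimizer. Indeed, suppose that a minimizer $\pi'$ had $\pi'_v>\pi^\lambda_v$ for some $v$. Then points close to $\pi^\lambda$ on the segment towards $\pi'$ would minimize $\EN$, contrary to Lemma~\ref{lem:speed}.

So the event forces $\pi^\lambda$ to equal a vector that is determined by $\EN'$. Each $c_e$ with $e\in F$ must then lie in a fixed interval of length $\delta$, which has probability at most $(\phi\delta)^j$.
\end{proof}

We now define the compressed networks on which the algorithm works. A \emph{$W$-path} is an augmenting path whose length $\nu$ lies in $W$, or a path that attains the minimum in~\eqref{eq:pi} at some price $\nu\in W$. In both cases the path starts at a terminal, and the reduced costs of its arcs under $\pi^\nu$ are non-negative and sum to zero. So all its arcs are tight under $\pi^\nu$.

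\begin{definition}
A \emph{sketch} is a multigraph $K$ on a subset of the nodes of $G$ that includes $s$ and~$t$. Its edges stand for edge-disjoint paths of $G$, whose inner nodes lie neither in $K$ nor on another of these paths. For both directions, an edge stores the length and the minimum residual capacity of its path; these define its two arcs. The sketch is \emph{valid} for $W$ if every $W$-path that ends in a node of $K$ is a concatenation of arcs of $K$.
\end{definition}

The following procedure receives a sketch that is valid for $W=(\lambda,\lambda+\delta]$, with the residual capacities of $f^\lambda$ and the potentials $\pi^\lambda$. Our implementation of the SSP algorithm is the call $\Adv(G,(0,n])$.

\medskip\noindent\textbf{Procedure} $\Adv(K,W)$.
\begin{enumerate}
\item Keep an edge if it has a tight residual arc, or a residual arc of reduced cost at most $\delta$ that neither enters $s$ nor leaves $t$. Delete all other edges.
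\item While some non-terminal node has degree at most $2$, remove it. If its degree is $2$, merge its two edges into one, and discard the result if it is a loop. Call the final sketch $K'$.
\item If $K'$ has at most three edges, run the SSP algorithm on $K'$ as long as there is a residual $s$-$t$ path of length at most $\lambda+\delta$. Then evaluate~\eqref{eq:pi} in $K'$ at price $\lambda+\delta$. If $K'$ has more edges, call $\Adv$ on $K'$ for the left half of $W$ and then for the right half.
\item Undo Step~2 in reverse order. Pass the net flow sent over a merged edge on to its two parts. Give a restored node $v$ the potential $\min(\pi_w+c_a)$, taken over the residual arcs $a=(w,v)$. Finally, restore the edges deleted in Step~1.
\end{enumerate}

\begin{lemma}\label{lem:correct}
Steps~1 and~2 preserve validity for $W$. If the call terminates, then it has performed exactly the augmentations with lengths in $W$, and $K$ carries the residual capacities of $f^{\lambda+\delta}$ and the potentials $\pi^{\lambda+\delta}$.
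\end{lemma}

\begin{proof}
By Lemma~\ref{lem:speed}, a reduced cost drops by at most $\delta$ during $W$, and it does not drop at all for an arc that enters $s$ or leaves $t$. Let $e$ be deleted in Step~1. The arcs of $e$ that are residual for $f^\lambda$ are then not tight at any price in $W$, so no $W$-path uses them. The first augmentation through $e$ in $W$ would have to use such an arc. Hence there is none, no other arc of $e$ becomes residual, and no $W$-path uses $e$.

In Step~2, a path between remaining nodes either avoids the removed node or traverses the merged edge. So every intermediate sketch is valid for $W$, and hence for both halves of $W$.

Residual paths of a sketch are residual paths of $G$ with the same length and bottleneck. Together with validity, this shows that the direct computation in Step~3 is correct. The recursive case follows by induction. In Step~4, a path that attains~\eqref{eq:pi} for $v$ is present in the sketch to which $v$ is restored. Its last arc comes from a node whose potential is already correct. So $v$ receives the value $\pi^{\lambda+\delta}_v$.
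\end{proof}

\begin{lemma}\label{lem:size}
After Step~1, the sketch consists of a forest that does not connect $s$ to $t$ and at most $\kappa_W$ further edges. The sketch $K'$ has at most $3\kappa_W$ edges and $2\kappa_W+2$ nodes.
\end{lemma}

\begin{proof}
A tight cycle has length $0$ and a tight $s$-$t$ path has length $\lambda$. By Property~\ref{prop:generic}, the tight edges form a forest as claimed. Any other surviving edge stands for a residual path of reduced cost in $(0,\delta]$ that neither enters $s$ nor leaves $t$. The arcs of this path have non-negative reduced costs, and its auxiliary arcs are tight. So it contains a critical edge. The paths are edge-disjoint, which gives the first claim.

The numbers $n'$ of nodes and $m'$ of edges thus satisfy $m'\le n'-2+\kappa_W$, and Step~2 preserves this inequality. At the end we also have $2m'\ge3(n'-2)$. The second claim follows.
\end{proof}

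\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apart from its recursive calls, $\Adv$ takes time linear in the size of its sketch. For the first call this is $O(m)$. We charge every other call to its parent. By Lemma~\ref{lem:size}, the call for $W$ has children only if $\kappa_W\ge2$, and then it is charged $O(\kappa_W)$. We have $\kappa_W\le m$, and $\kappa_W\le2\binom{\kappa_W}{2}$ if $\kappa_W\ge2$. By Lemma~\ref{lem:critical}, the expected charge for a window of length $\delta$ is therefore
\[
 O\bigl(\min\{m,\ m\phi\delta,\ (m\phi\delta)^2\}\bigr).
\]
There are $n/\delta_j$ windows of length $\delta_j=n2^{-j}$. So the expected total time is
\[
 O(m)+O(mn\phi)\cdot\sum_{j\ge0}\min\Bigl\{\frac1{\phi\delta_j},\ 1,\ m\phi\delta_j\Bigr\}.
\]
The terms with $\delta_j>1/\phi$ and those with $\delta_j<1/(m\phi)$ are bounded by geometric series of sum $O(1)$. There are $O(\log n)$ other terms. This gives the time bound, and in particular termination with probability~$1$. Correctness follows from Lemma~\ref{lem:correct}. If every merged edge keeps pointers to its two parts, then a path found in Step~3 can be listed in time linear in its number of arcs.
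\end{proof}

The same lemmas recover the bound of~\cite{BCMRR} on the number of augmentations and extend it to higher moments.

\begin{corollary}\label{cor:count}
The number $X$ of augmentations satisfies $\Ex X\le2mn\phi$ and $\Ex{X^p}^{1/p}=O(2^pmn\phi)$ for all $p\ge1$. With probability~$1$ we have $X\le n(1+2m/n)^n$.
\end{corollary}

\begin{proof}
Apply Step~1 to $K=G$. An $s$-$t$ path in the result is determined by its non-empty set of non-forest edges. So at most $2^{\kappa_W}-1$ augmentations have their length in $W$. Lemma~\ref{lem:critical} and the binomial theorem give $\Ex{2^{p\kappa_W}}\le\exp((2^p-1)2m\phi\delta)$. Hence $\Ex X\le(n/\delta)(e^{2m\phi\delta}-1)$, which tends to $2mn\phi$ as $\delta\to0$. For the moments, use windows of length $\Theta(2^{-p}/(m\phi))$ and Minkowski's inequality.

An $s$-$t$ path is determined by its first original node and by a successor for each original node~$v$, which is $t$ or one of its $\deg(v)$ original neighbors. By the inequality of arithmetic and geometric means, there are at most $n\prod_v(1+\deg v)\le n(1+2m/n)^n$ paths. None is used twice.
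\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}

Scaling the costs does not affect the algorithm. So we may draw each cost uniformly from an interval of length $1$ inside $[0,\phi]$, and we specify only these intervals. We assume that distinct paths between the same two nodes have distinct lengths, which holds with probability~$1$.

A \emph{gadget} $H$ is a simple network without antiparallel edges and with non-negative costs, in which no edge enters the source $s_H$ or leaves the sink $t_H$. Its \emph{capacity} is its maximum flow value $N$. It becomes an instance by setting $b(s_H)=-b(t_H)=N$. Its \emph{span} is the largest slope of its cost function $\COST_H$. Thus the span is at most $T$ if and only if some maximum flow is optimal at price $T$. Let $\beta(H)$ be the number of breakpoints of $\COST_H$ in $(0,N)$. The SSP algorithm performs $\beta(H)+1$ augmentations on $H$.

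Suppose that $H$ is part of a gadget $G$ and meets the rest of $G$ only in its terminals. View the run on $G$ as a continuous process. A \emph{swing} is a period in which the flow through $H$ moves from $0$ to $N$ or from $N$ to $0$.

\begin{lemma}\label{lem:swing}
If the run on $G$ contains $w$ non-overlapping swings, then $\beta(G)\ge w\cdot\beta(H)$.
\end{lemma}

\begin{proof}
By (F2), the flow inside $H$ is always cheapest for its value $z$. During one augmentation, both $z$ and $\COST_H(z)$ are therefore affine functions of the amount sent. So the first moment of a swing at which $z$ equals a given breakpoint of $\COST_H$ is the end of an augmentation. Each swing has $\beta(H)$ such moments in its interior.
\end{proof}

\paragraph{Construction of $H_0$.}
As in~\cite{BCMRR}, take two sets $U,U'$ of $n$ nodes and any $m$ edges of capacity~$1$ from $U$ to $U'$. Join the source to each node of $U$, and each node of $U'$ to the sink, by an edge whose capacity is the degree of that node in the bipartite graph. All costs are from $[0,1]$. The capacity of $H_0$ is $m$ and each augmentation sends at most one unit, so $\beta(H_0)\ge m-1$. The maximum flow saturates all edges. By (F1), the potentials $0,1,2,3$ on the four layers show that the span is at most~$3$.

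\paragraph{Construction of the ladder.}
Let $H$ be a gadget of capacity $N$ and span at most $T$. The gadget $R_M(H)$ has new nodes $s_1,\dots,s_M$ and $t_1,\dots,t_M$, with source $s_1$ and sink $t_1$. It has two kinds of new edges.
\begin{itemize}
\item For $1\le j<M$, the \emph{$j$-th links} are $(s_j,s_{j+1})$ and $(t_{j+1},t_j)$. They have capacity $MN$. Their costs are from $[T+1,T+2]$ unless stated otherwise.
\item For $1\le j\le M$, the \emph{$j$-th rungs} are $(s_j,s_H)$ and $(t_H,t_j)$ if $j$ is odd, and $(s_j,t_H)$ and $(s_H,t_j)$ if $j$ is even. They have capacity $N$ and costs from $[0,1]$.
\end{itemize}
Call $j$ \emph{separating} if $j\in\{0,M\}$ or if both $j$-th links cost more than $T+1$.

\begin{lemma}\label{lem:ladder}
Let the links have arbitrary non-negative costs and let $j$ be separating. Every cheapest flow of value $jN$ in $R_M(H)$ sends $N$ units through $H$ if $j$ is odd, and none if $j$ is even. With the standard link costs, $\beta(R_M(H))\ge M\beta(H)$, and $R_2(H)$ has span at most $2T+6$.
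\end{lemma}

\begin{proof}
The case $j=0$ is clear. For $j\ge1$, let $f$ be the flow that saturates the rungs with index at most $j$, leaves the other rungs empty, and is cheapest inside $H$. It sends $N$ units through $H$ if $j$ is odd, and none otherwise. Put $\rho=T$ in the first case and $\rho=0$ in the second. Inside $H$, the flow $f$ is optimal at price $\rho$. Choose an optimal potential on $H$ with $\pi(s_H)=0$ and $\pi(t_H)=\rho$. Set
\[
 \pi(s_j)=-1,\qquad \pi(t_j)=\rho+1,\qquad \pi(s_i)=\rho\ \text{ and }\ \pi(t_i)=0\quad\text{for } i>j,
\]
and extend $\pi$ so that the links with index below $j$ are tight.

For $i\le j$ we have $\pi(s_i)\le-1$ and $\pi(t_i)\ge\rho+1$, so the saturated rungs have reduced cost at most $0$. The rungs and links with index above $j$ are empty and have reduced cost at least~$0$. The $j$-th links, if they exist, are empty and have positive reduced cost. By (F1), $f$ and $\pi$ are optimal at price $\pi(t_1)-\pi(s_1)$. So is every cheapest flow of value $jN$, and by (F1) such a flow avoids the $j$-th links. It must then agree with $f$ on all rungs, which proves the first claim.

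With the standard costs every index is separating with probability~$1$. This gives $M$ swings, and Lemma~\ref{lem:swing} applies. For $j=M=2$, the flow $f$ is maximum and its price is at most $2+2(T+2)$.
\end{proof}

Let $T_k=9\cdot2^k-6$, so that $T_0=3$ and $T_{k+1}=2T_k+6$. Define $H_{k+1}=R_2(H_k)$, using $T=T_k$. The gadget $H_k$ has $O(n+k)$ nodes and $O(m+k)$ edges. Its span and all its costs are at most $T_k$, and $\beta(H_k)\ge2^k(m-1)$.

\begin{lemma}\label{lem:small}
For every constant $\gamma$, the conclusion of Theorem~\ref{thm:lower} holds for $1\le\phi\le2^{\gamma n}$.
\end{lemma}

\begin{proof}
If $\phi\ge5$, take the largest $k$ with $T_k+2\le\phi$. Then $k=O(n)$, all costs of $R_n(H_k)$ are at most $\phi$, and $\beta(R_n(H_k))\ge n2^k(m-1)=\Omega(mn\phi)$.

If $\phi<5$, take $R_n(H_0)$ and replace each link by a path of eight edges with costs from $[0,1]$. Now all costs are uniform on $[0,1]$. Each such path acts as a single link, whose cost exceeds $T_0+1=4$ with probability $1/2$. For $1\le i\le n/2$, the events that $2i-1$ and $2i$ are both separating are independent and have probability at least $1/16$. Each of them yields a swing. Lemma~\ref{lem:swing} and the Chernoff bound complete the proof.
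\end{proof}

The rest of this section treats larger $\phi$.

\paragraph{Construction of the relay pools.}
Let $q$ be an integer and $h=q^{10}$. A \emph{pool} has $20h$ \emph{relays} and $h$ \emph{users}. Each user has $q$ ordered lists of $10q^2$ relays, numbered $0,\dots,q-1$. The proof of the next lemma uses the familiar technique of matching greedily through layers of expanders; compare~\cite{MRS}.

\begin{lemma}\label{lem:pool}
There is a constant $q_0\ge2$ such that for $q\ge q_0$ the lists can be chosen with the following properties.
\begin{enumerate}
\item[(a)] The lists of each user are pairwise disjoint.
\item[(b)] Any two relays occur together in at most four lists.
\item[(c)] Suppose that distinct users arrive one by one, and that each selects any one of its lists and takes the first relay on it that is not yet taken. Then every user gets a relay.
\end{enumerate}
\end{lemma}

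\begin{proof}
Split the relays into layers $0,\dots,9$ of size $2h$. Independently for each user and each layer, choose $q$ disjoint sets of $q^2$ relays uniformly at random, one for each list. Order each list by layers. Then (a) holds.

Two given relays share a list of a given user with probability at most $q(q^2/h)^2$. They do so for five users with probability at most $(q^5/h)^5=q^{-25}$. There are at most $400q^{20}$ pairs of relays, so (b) fails with probability $o(1)$ as $q\to\infty$.

Let $h_j=q^{10-j}$. Consider the event that some set of $h_j$ relays of layer $j$ contains the layer-$j$ parts of $h_{j+1}$ lists of distinct users. Such a set is at most half of the layer, so the event has probability at most
\[
 (2h)^{h_j}(hq)^{h_{j+1}}2^{-q^2h_{j+1}}=\bigl((2h)^q\,hq\,2^{-q^2}\bigr)^{h_{j+1}}=o(1).
\]
Fix lists that satisfy (b) and avoid these ten events. If at most $h_j$ users reach layer $j$ in their search, then they take at most $h_j$ relays there, so fewer than $h_{j+1}$ users pass that layer. At most $h_0$ users reach layer $0$. By induction, fewer than $h_{10}=1$ users pass layer $9$.
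\end{proof}

\paragraph{Construction of the energy.}
We first design a convex function and afterwards realize it as the energy of a network. Let $q\ge q_0$ and $A>0$, and let $L,\Delta\ge1$ be integers with
\begin{equation}\label{eq:par}
 L\le h\Delta\qquad\text{and}\qquad 2L(2q)^{-\Delta}\le1/8 .
\end{equation}
Put $A_i=(2q)^iA$ for $i\in\ZZ$. Take $\Delta$ disjoint pools. Each \emph{level} $i\in\{0,\dots,L-1\}$ acts as a separate user of pool number $i\bmod\Delta$. Let $Y_i$ be the union of its lists. The variables are $x_0,\dots,x_L$ and one real variable for each relay, which we identify with that relay.

For level $i$, write $\alpha=A_i$ and $\theta=A_{i-\Delta}\le\alpha/2$, and define
\begin{align*}
 P_r(x,y)&=(x-y-2r\alpha)^++(x+y-2(r+1)\alpha)^+,\\
 I(y',y)&=(y+y'-2\theta)^++(y-y'-\alpha)^++(y'-y-\alpha)^+ .
\end{align*}
The function $P_r$ will let $x$ pull $y$ upwards, and $I$ will let an earlier relay on a list cancel the pull on a later one. Level $i$ contributes the following \emph{terms}, in this order.
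\begin{enumerate}
\item[(T1)] For each $y\in Y_i\cup\{x_i\}$, the term $(-y)^++(y-\alpha)^+$.
\item[(T2)] For each list number $r$ and each relay $y$ on list $r$, in the order of the list, the term
\[
 2P_r(x_{i+1},y)+2\sum_{y'\text{ before }y\text{ on list }r}I(y',y)+(y-\theta)^+ .
\]
\item[(T3)] The term $2\sum_{y\in Y_i}P_0(y,x_i)+(x_i)^+$.
\end{enumerate}
Arrange the levels in the order $L-1,\dots,0$. For a given $N>0$, let $\Phi$ be a weighted sum of all terms, followed by the final summand $N(2x_0-A)^+$. We choose the weights from last to first, so that each exceeds the Lipschitz constant of the sum of all later summands.

For $\xi\in[0,A_L]$ let $\tau_i=\dist(\xi,2A_i\ZZ)\in[0,A_i]$. Then $\tau_L=\xi$ and $\tau_i=\dist(\tau_{i+1},2A_i\ZZ)$. Call $\xi$ \emph{regular} if $\tau_i\ge2A_{i-\Delta}$ for all $0\le i<L$.

\begin{lemma}\label{lem:energy}
If $\xi$ is regular, then every minimizer of $\Phi$ subject to $x_L=\xi$ has $x_0=\tau_0$. For arbitrary $\xi\in\RR$, every such minimizer has $0\le y\le A_{L-1}$ for all $y\in Y_{L-1}$.
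\end{lemma}

\begin{proof}
We go through the terms in order. We maintain a box $Q$, a product of intervals, that contains the minimizer and on which all previous terms are constant. At the start only $x_L$ is restricted. Suppose that, throughout $Q$, the current term has slope at most $-1$ in a variable $y$ to the left of a subinterval $J$ of its range, and slope at least $1$ to the right of $J$. Then the minimizer has $y\in J$. Otherwise, moving $y$ towards $J$ would stay in $Q$ and, by the choice of the weights, decrease $\Phi$. We say that the term \emph{confines} $y$ to $J$, and we shrink $Q$ accordingly. The terms (T1) of level $L-1$ come first, so this already proves the second claim.

Now let $\xi$ be regular. We show by induction that level $i$ has the following effect. It takes one relay by the rule of Lemma~\ref{lem:pool}(c). It fixes this relay and $x_i$ at $\tau_i$, and it confines all relays of $Y_i$ that remain untaken to $[0,A_{i-\Delta}]$. It changes no other interval.

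When level $i$ starts, $x_{i+1}=\tau_{i+1}\in[0,2q\alpha]$ is fixed and $x_i$ is unrestricted. Every earlier user $j$ of the same pool has $j-\Delta\ge i$. So each relay of $Y_i$ is either \emph{busy}, meaning that it was taken by an earlier level $j$ and is fixed at $\tau_j\ge2A_{j-\Delta}\ge2\alpha$, or it has an interval that contains $[0,\alpha]$. Write $\tau=\tau_i\in[2\theta,\alpha]$. As $\tau>0$, there is a list number $r^*$ with $2r^*\alpha<x_{i+1}<2(r^*+1)\alpha$. By Lemma~\ref{lem:pool}(c), list $r^*$ has a first relay $y^*$ that is not busy.

\emph{Terms (T1).} These are constant for busy relays. They confine $x_i$ and the other relays of $Y_i$ to $[0,\alpha]$, where they vanish.

\emph{Terms (T2).} For $y\in[0,\alpha]$, the definitions give
\[
 P_r(x_{i+1},y)=\text{const}+\begin{cases}(\tau-y)^+&\text{if }r=r^*,\\0&\text{if }r\ne r^*,\end{cases}
\]
and
\[
 I(y',y)=\begin{cases}2y'-2\theta-\alpha&\text{if }y'\ge2\alpha,\\ y+\tau-2\theta&\text{if }y'=\tau,\\(y+y'-2\theta)^+&\text{if }0\le y'\le\theta.\end{cases}
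\]
By Lemma~\ref{lem:pool}(a), each relay $y\in Y_i$ has exactly one term (T2) in this level. By induction along the list, each predecessor of $y$ is busy, or is $y^*$ and fixed at $\tau$, or is confined to $[0,\theta]$. There are three cases.
\begin{itemize}
\item If $y$ is busy, then its term is constant on $Q$. This follows from the first case of the formula for $I$ and the symmetry of $I$.
\item If $y=y^*$, then all predecessors are busy. Up to a constant, the term is $2(\tau-y)^++(y-\theta)^+$. It confines $y$ to $\{\tau\}$ and is then constant.
\item Otherwise, either $r\ne r^*$ and $P_r$ is constant, or $y^*$ precedes $y$. In the latter case $P_r(x_{i+1},y)+I(y^*,y)=\text{const}+\max\{\tau,y\}$, which is non-decreasing in $y$ and constant for $y\le\theta$. Every other summand $I(y',y)$ is constant, or it is non-decreasing in $y$ and zero for $y\le\theta$. Because of the summand $(y-\theta)^+$, the term confines $y$ to $[0,\theta]$, and it is constant on the new box.
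\end{itemize}

\emph{Term (T3).} For $x_i\in[0,\alpha]$, the function $P_0(y,x_i)$ is constant if $y$ is busy, and it equals $(y-x_i)^+$ otherwise. Up to a constant, the term is therefore $2(\tau-x_i)^++2\sum_y(y-x_i)^++x_i$, where the sum is over relays confined to $[0,\theta]$. It confines $x_i$ to $\{\tau\}$. Since $\tau\ge\theta$, it is constant on the new box. This completes the induction.
\end{proof}

\paragraph{Construction of the gadget $D$.}
Let $H$ be a gadget of capacity $N$ whose span and costs are at most $T$. We use $\Phi$ with this $N$ and with $A=4T$.

We first define a multigraph $\bar D$ with deterministic costs. It has two nodes $y^{[+]},y^{[-]}$ for each variable $y$ and one node $o_i$ for each level. Its source is $x_L^{[-]}$ and its sink is $x_L^{[+]}$. The weighted terms of level $i$ are sums of expressions $w(\sigma y+\sigma'y'-c)^+$ and $w(\sigma y-c)^+$, with signs $\sigma,\sigma'$, with $w>0$, and with $0\le c\le A_L$. An expression of the first kind yields the edges
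\[
 \bigl(y'^{[-\sigma']},\,y^{[\sigma]}\bigr)\qquad\text{and}\qquad\bigl(y^{[-\sigma]},\,y'^{[\sigma']}\bigr).
\]
An expression of the second kind yields the edges $(o_i,y^{[\sigma]})$ and $(y^{[-\sigma]},o_i)$. In both cases the edges have cost $c$ and capacity $w/2$. The final summand yields the edge $e^*=(x_0^{[-]},x_0^{[+]})$ with cost $A$ and capacity $N$.

The variable $x_L$ occurs only with positive sign, so no edge enters the source or leaves the sink. The multigraph has $\bar n=3L+2+40h\Delta$ nodes and $O(Lq^5)$ edges. By Lemma~\ref{lem:pool}(a) and~(b), any two nodes are joined by $O(1)$ edges.

The energy of $\bar D$ is convex. Both the energy and the price are invariant under the map that negates all potentials and exchanges $y^{[+]}$ with $y^{[-]}$ for every $y$. Averaging an optimal potential with its image gives an optimal potential of the form $\pi(y^{[\pm]})=\pm y$, $\pi(o_i)=0$. On such potentials the energy equals $\Phi$. Hence every minimizer of $\Phi$ subject to $x_L=\xi$ yields a potential of $\bar D$ that is optimal at price $2\xi$.

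To obtain the gadget $D$, we give each node $v$ up to $O(1)$ new nodes, its \emph{ports}. We move the tail of each edge $(v,w)$ to a port of $v$, using different ports for parallel edges. If the edge had cost~$c$, its cost is now drawn from $[c,c+1]$. Each port in use is fed by an edge from $v$, with cost from $[0,1]$ and with capacity equal to the total capacity leaving the port. Finally, we redirect $e^*$ to the source of a copy of $H$ and identify the sink of this copy with $x_0^{[+]}$. The result is simple and has no antiparallel edges, and all its costs are at most $A_L+1$.

\begin{lemma}\label{lem:D}
If $T>2\bar n$, then $\beta(D)\ge\frac12(2q)^L\beta(H)$ and the span of $D$ is at most $4A_L$.
\end{lemma}

\begin{proof}
We first show that the noise does not affect edges of large reduced cost. Let $\bar f$ and $\bar\pi$ be optimal in $\bar D$ at price $\lambda$. Let $f$ be optimal in $D$ at the same price, and view it as a flow of~$\bar D$. We claim that $f_e=\bar f_e$ for every edge $e$ whose reduced cost under $\bar\pi$ has absolute value at least $A/2$.

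Suppose not, and decompose $f-\bar f$ conformally into cycles and paths between the terminals. One of them, say $Z$, uses $e$. It is residual for $\bar f$, and its reverse is residual for $f$. By (F1), the reduced costs along $Z$ sum to at least $A/2=2T$. So, measured with the costs of $\bar D$, sending flow along the reverse of $Z$ increases $\lambda|f|-c(f)$ at rate at least $2T$. We can make the same change in $D$, keeping the flow inside $H$ cheapest. The rate then differs by at most $2$ for each edge of $Z$ and by at most $T$ for $H$. Since $2\bar n+T<2T$, this contradicts the optimality of $f$.

For regular $\xi$, Lemma~\ref{lem:energy} gives an optimal potential at price $2\xi$ under which $e^*$ has reduced cost $A-2\tau_0$. By (F1) and the claim, the flow $f^{2\xi}$ of $D$ sends nothing through $H$ if $\tau_0\le A/4$, and it sends $N$ units if $\tau_0\ge3A/4$.

If $\xi$ is uniform on $[0,A_L]$, then each $\tau_i$ is uniform on $[0,A_i]$. By~\eqref{eq:par}, at most one eighth of $[0,A_L]$ is not regular. Split $[0,A_L]$ into $(2q)^L$ intervals of length $A$. On each of them $\tau_0$ moves linearly between $0$ and $A$. At least half of them contain a regular point in both the first and the last quarter, and each such interval yields a swing. Lemma~\ref{lem:swing} gives the bound on $\beta(D)$.

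For the span, take $\xi=2A_L$. The edges leaving the source of $\bar D$ come from the functions $P_r(x_L,y)$ with $y\in Y_{L-1}$. By the second claim of Lemma~\ref{lem:energy}, their reduced costs are at most $A_L+A_{L-1}-\xi\le-A$. So they are all saturated by an optimal flow of $D$ at price $4A_L$, which is therefore a maximum flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\lfloor(m/n)^{1/20}\rfloor$, and let $k_0$ be the least integer with $T_{k_0}>2000n$. If $q<q_0$ or $\phi<34qT_{k_0}$, then $\phi\le2^{O(n)}$ and Lemma~\ref{lem:small} applies.

Otherwise, let $L\ge1$ be the largest integer with $17T_{k_0}(2q)^L\le\phi$. Then let $k\ge k_0$ be the largest integer with $17T_k(2q)^L\le\phi$. We have $k=O(\log n)$ and $2^k(2q)^L=\Theta(\phi)$. Since $1+2m/n\le3(q+1)^{20}\le(2q)^{20}$, we also have $L\le20n$. Put $\Delta=\lceil20n/h\rceil$. As $h=q^{10}\le\sqrt n$, we get $\Delta\ge20\sqrt n$. So~\eqref{eq:par} holds, and $\bar n\le1000n$.

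Build $D$ from $H=H_k$ with $T=T_k>2\bar n$. Our instance is the ladder $R_n(D)$ for the span bound $4A_L=16T_k(2q)^L$. All its costs are at most $4A_L+2\le\phi$. It has $O(n)$ nodes and $O(m+nq^5)=O(m)$ edges. By Lemmas~\ref{lem:ladder} and~\ref{lem:D}, with probability~$1$,
\[
 \beta(R_n(D))\ge n\cdot\tfrac12(2q)^L\cdot2^k(m-1)=\Omega(mn\phi).\qedhere
\]
\end{proof}

Corollary~\ref{cor:all} follows from Corollary~\ref{cor:count} and Theorem~\ref{thm:lower}, because an instance with smoothing parameter $\phi$ is also admissible for every larger parameter.

\section{Consequences for the Simplex Algorithm}\label{sec:simplex}

Project the polytope of $s$-$t$ flows to the plane by $f\mapsto(|f|,c(f))$. As observed in~\cite{BCMRR}, the lower boundary of this shadow is the graph of $\COST$, and the shadow vertex method that follows this boundary visits the flows of the SSP algorithm. For $c$ uniform in $[0,1]^m$, it was shown there that the boundary has $O(mn)$ vertices in expectation, whatever the network. Theorem~\ref{thm:lower} with $\phi=1$ shows that this is best possible: on some maximum-flow linear programs, this randomized simplex method makes $\Omega(mn)$ non-degenerate pivots with high probability. For adversarial $c$, the largest number of vertices on the boundary over all simple $n$-node networks is $2^{\Theta(n\log n)}$.

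Two questions remain open. We do not know whether the factor $\log n$ in Theorem~\ref{thm:upper} can be removed. We also have not determined whether our networks can be adapted to the network simplex algorithm with Dantzig's pivot rule, as was done in~\cite{CM} for the networks of~\cite{BCMRR}.

\end{document}
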